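\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{ytableau}
\ytableausetup{centertableaux,boxsize=1.3em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\qs}{\mathcal{S}}
\newcommand{\rs}{\mathcal{RS}}
\newcommand{\QSym}{\mathrm{QSym}}
\DeclareMathOperator{\maj}{maj}

\title{Row-strict quasisymmetric Schur functions by breaking ties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mason and Remmel proved that the row-strict quasisymmetric Schur functions form an integral basis for the quasisymmetric functions and that, up to reversing the variables, they are the images of the quasisymmetric Schur functions under the involution $\omega$. We give a short proof of both statements directly from the definitions. Breaking ties along one fixed order of the cells, forwards or backwards, turns the column-strict and the row-strict tableau conditions into the same list of inequalities. This gives the duality, and the basis property then follows by summing one inequality over the cells.
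\end{abstract}

\maketitle

\section{Introduction}

Quasisymmetric functions grew out of the theory of $P$-partitions in the work of Stanley \cite{Sta72} and Gessel \cite{Ges84}, and they now serve as a standard setting for generating functions of tableaux. Haglund, Luoto, Mason, and van Willigenburg \cite{HLMvW} found a basis of \emph{quasisymmetric Schur functions} $\qs_\alpha$, which enumerate column-strict fillings of a composition diagram $\alpha$. Mason and Remmel \cite{MR} exchanged the weak and strict inequalities in this construction to obtain the \emph{row-strict quasisymmetric Schur functions} $\rs_\alpha$. Their main results are that the $\rs_\alpha$ form a $\mathbb{Z}$-basis for the quasisymmetric functions, and that
\[
(\omega\qs_\alpha)(x_1,\ldots,x_k)=\rs_\alpha(x_k,\ldots,x_1).
\]
This identity refines the classical relation $\omega s_\lambda=s_{\lambda'}$ for Schur functions.

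The proof in \cite{MR} passes through partition shapes. It constructs a bijection with reverse row-strict tableaux, shows that the bijection commutes with standardization, transposes, and applies the fundamental expansion of a Schur function. The basis theorem then comes from an analysis of horizontal strips, and the duality from a comparison with the expansion of $\qs_\alpha$ in \cite{HLMvW}. Mason and Niese \cite{MN15} follow a similar route for the Young version of these functions. Parts of the argument have more direct treatments. Bessenrodt, Luoto, and van Willigenburg \cite{BLvW} standardize column-strict composition tableaux in place, using the fact that their columns have no repeated entries. Mason and Niese \cite{MN18} obtain an expansion in two alphabets that contains the Young versions of both fundamental expansions, using a standardization in which both alphabets are read up the columns.

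The purpose of this paper is to remove the need for any preliminary facts about tableaux. We number the cells so that every weak inequality in the column-strict definition runs with the numbering and every strict inequality runs against it. In the row-strict definition the opposite holds. Perturbing the entries by a small positive or negative multiple of the numbering therefore converts both definitions into a single one, an inequality at a time. The triple rule is no harder to handle than the row condition, and the two families are expanded by the same argument. We use no partition shapes, no sorting of columns, and no result from the papers above.

The tools themselves are known. Breaking ties in two opposite directions is the device behind the superization of Haglund, Haiman, Loehr, Remmel, and Ulyanov \cite{HHLRU}; see also \cite[Section 4]{HHL}. Our numbering is the order of the bent reading word used by Roberts \cite{Rob} for standard tableaux, and its reverse is the standardization order of \cite{MR}. Our triangularity lemma is a variant of the lexicographic triangularity for immaculate tableaux due to Berg, Bergeron, Saliola, Serrano, and Zabrocki \cite{BBSSZ}. Niese, Sundaram, van Willigenburg, Vega, and Wang \cite{NSvWVW} carry that triangularity to a row-strict basis by complementing descent sets, in a setting with no triple rule, and we follow the same plan. What we add is the comparison of the two definitions on arbitrary fillings in Lemma~\ref{lem:ties}, together with the short form of the triangularity argument in Lemma~\ref{lem:tri}.

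Section~\ref{sec:qsym} fixes notation for quasisymmetric functions, and Section~\ref{sec:tableaux} defines the two kinds of tableaux. In Section~\ref{sec:properties} we expand both families in the fundamental basis and prove the basis theorem. In Section~\ref{sec:omega} we read off the action of $\omega$. The insertion algorithm in the last section of \cite{MR} is a separate matter, which we do not treat.

\section{Quasisymmetric functions}\label{sec:qsym}

Fix $n\geq 1$. A \emph{composition} $\beta=(\beta_1,\ldots,\beta_m)\vDash n$ is a sequence of positive integers with sum $n$. It is determined by its set of partial sums
\[
S(\beta)=\{\beta_1,\ \beta_1+\beta_2,\ \ldots,\ \beta_1+\cdots+\beta_{m-1}\}\subseteq[n-1],
\]
and every subset of $[n-1]$ arises in this way. The sum of the elements of $S(\beta)$ is the \emph{major index}
\[
\maj(\beta)=\sum_{e=1}^m (m-e)\beta_e .
\]

The \emph{monomial quasisymmetric functions}
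\[
M_\beta=\sum_{i_1<\cdots<i_m}x_{i_1}^{\beta_1}\cdots x_{i_m}^{\beta_m},\qquad \beta\vDash n,
\]
are a basis of the $\mathbb{Z}$-module $\QSym_n$ of homogeneous quasisymmetric functions of degree $n$ with integer coefficients. Setting $x_i=0$ for $i>k$ maps $\QSym_n$ onto the module $\QSym_n(x_1,\ldots,x_k)$ of quasisymmetric polynomials. For $k\geq n$ this map is an isomorphism, since the polynomials $M_\beta(x_1,\ldots,x_k)$ are then nonzero and have no monomials in common.

We index Gessel's \emph{fundamental quasisymmetric functions} by subsets $D\subseteq[n-1]$:
\[
F_D=\sum_{\substack{i_1\leq\cdots\leq i_n\\ i_j<i_{j+1}\text{ for }j\in D}}x_{i_1}\cdots x_{i_n}=\sum_{\beta:\ S(\beta)\supseteq D}M_\beta .
\]
The second expression is unitriangular, so the $F_D$ are also a $\mathbb{Z}$-basis of $\QSym_n$. Write $D^c=[n-1]\setminus D$ and $n-D=\{n-j: j\in D\}$. Two $\mathbb{Z}$-linear involutions of $\QSym_n$ are defined by
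\[
\psi(F_D)=F_{D^c},\qquad \omega(F_D)=F_{n-D^c}.
\]
The second is the extension of the classical $\omega$ used in \cite{MR}; see \cite{Ehr96,MalReu95}. Replacing each summation index $i_j$ by $k+1-i_{n+1-j}$ shows that $F_{n-D}(x_1,\ldots,x_k)=F_D(x_k,\ldots,x_1)$. Hence, for all $f\in\QSym_n$ and $k\geq1$,
\begin{equation}\label{eq:reverse}
(\omega f)(x_1,\ldots,x_k)=(\psi f)(x_k,\ldots,x_1).
\end{equation}

\section{Column-strict and row-strict composition tableaux}\label{sec:tableaux}

The \emph{diagram} of $\alpha=(\alpha_1,\ldots,\alpha_l)\vDash n$ consists of the \emph{cells} $(i,h)$ with $1\leq i\leq l$ and $1\leq h\leq\alpha_i$, where $i$ counts rows from the top and $h$ counts columns from the left. A \emph{filling} $T$ assigns a positive number to each cell. We set $T=0$ at positions outside the diagram. A \emph{triple} $(a,b,c)$ consists of positions
\[
a=(i,h),\qquad b=(j,h),\qquad c=(i,h-1),\qquad\text{with } i<j \text{ and } h\geq2,
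\]
such that $b$ is a cell. The positions $a$ and $c$ may lie outside the diagram. See Figure~\ref{fig:order}.

\begin{definition}\label{def:tableaux}
A filling $T$ with positive integers is a \emph{column-strict composition tableau} (CSCT), or a \emph{row-strict composition tableau} (RSCT), if it satisfies the three conditions in the corresponding column below.
\[
\begin{array}{l|c|c}
 & \text{CSCT} & \text{RSCT}\\ \hline
(1)\ \text{for cells } a=(i,h),\ c=(i,h-1) & T(a)\leq T(c) & T(a)<T(c)\\
(2)\ \text{for cells } p=(i,1),\ q=(i+1,1) & T(p)<T(q) & T(p)\leq T(q)\\
(3)\ \text{no triple } (a,b,c) \text{ has} & T(a)\leq T(b)\leq T(c) & T(a)<T(b)<T(c)
\end{array}
\]
With $x^T=\prod_{\text{cells } u}x_{T(u)}$, we put
\[
\qs_\alpha=\sum_{T\text{ a CSCT of shape }\alpha}x^T,\qquad
\rs_\alpha=\sum_{T\text{ an RSCT of shape }\alpha}x^T .
\]
\end{definition}

These are the definitions of \cite{HLMvW} and \cite{MR}. There the triple rules are written as the implications
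\[
\bigl(T(b)\neq0\text{ and }T(b)\geq T(a)\bigr)\Rightarrow T(b)>T(c),
\qquad
T(b)>T(a)\Rightarrow T(b)\geq T(c).
\]
Both hypotheses force $b$ to be a cell, and condition (3) lists the ways in which the implications can fail.

For a filling with distinct positive real entries, the two columns of the table say the same thing. We call such a filling \emph{admissible} if it satisfies them. Admissibility depends only on the relative order of the entries. A \emph{standard composition tableau} is an admissible filling with entries $1,\ldots,n$.

\section{Properties of the two families}\label{sec:properties}

\subsection{Breaking ties}

Number the cells of $\alpha$ from $1$ to $n$, taking the columns from right to left. Go down each column, except for the first column, which is numbered upwards. Let $r(u)$ be the number of the cell $u$. For the cells named in Definition~\ref{def:tableaux}, we then have
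\begin{equation}\label{eq:order}
r(a)<r(c)\ \text{ in (1)},\qquad r(p)>r(q)\ \text{ in (2)},\qquad r(a)<r(b)<r(c)\ \text{ in (3)},
\end{equation}
where positions outside the diagram are omitted from the last chain.

\begin{figure}[ht]
\[
\begin{ytableau} c & a\\ \none & \none[\vdots]\\ \none & b\end{ytableau}
\qquad\qquad\qquad
\begin{ytableau} 9&3\\ 8&4&1\\ 7\\ 6&5&2\end{ytableau}
\]
\caption{A triple, and the numbering $r$ for $\alpha=(2,3,1,3)$.}
\label{fig:order}
\end{figure}

Given a filling $T$ with positive integers, define fillings $T^+$ and $T^-$ by
\[
T^\pm(u)=T(u)\pm\frac{r(u)}{n+1}\qquad\text{for each cell }u .
\]
Each has distinct positive entries. Since $T$ takes integer values, two cells $u$ and $v$ compare as follows.
\begin{equation}\label{eq:compare}
\begin{array}{c|c|c}
 & T^+(u)<T^+(v)\text{ means} & T^-(u)<T^-(v)\text{ means}\\ \hline
r(u)<r(v) & T(u)\leq T(v) & T(u)<T(v)\\
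r(u)>r(v) & T(u)<T(v) & T(u)\leq T(v)
\end{array}
\end{equation}

\begin{lemma}\label{lem:ties}
A filling $T$ with positive integers is a CSCT if and only if $T^+$ is admissible. It is an RSCT if and only if $T^-$ is admissible.
\end{lemma}

\begin{proof}
By \eqref{eq:order}, the comparisons between cells in conditions (1) and (3) fall under the first row of \eqref{eq:compare}, and those in (2) fall under the second. Thus the inequalities for $T^+$ translate into the CSCT column of Definition~\ref{def:tableaux}, and those for $T^-$ into the RSCT column. A comparison with a position outside the diagram is between $0$ and the positive entry at $b$, so it has the same outcome for $T$, $T^+$, and $T^-$, whether it is weak or strict.
\end{proof}

\subsection{Expansions in the fundamental and monomial bases}

If $U$ is a filling with entries $1,\ldots,n$, let $u_i$ be the cell containing $i$, and put
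\[
D(U)=\{i\in[n-1]: r(u_i)>r(u_{i+1})\}.
\]

\begin{proposition}\label{prop:fund}
For every $\alpha\vDash n$,
\[
\qs_\alpha=\sum_U F_{D(U)}\qquad\text{and}\qquad \rs_\alpha=\sum_U F_{D(U)^c},
\]
where $U$ runs over the standard composition tableaux of shape $\alpha$. In particular, both functions lie in $\QSym_n$, and $\rs_\alpha=\psi(\qs_\alpha)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:ties}, $T$ is a CSCT exactly when the entries of $T^+$ have the same relative order as those of some standard composition tableau $U$, which is then unique. For a given $U$, this says that $T^+(u_1)<\cdots<T^+(u_n)$. By \eqref{eq:compare}, it is equivalent to
\[
T(u_1)\leq\cdots\leq T(u_n),\qquad\text{with } T(u_i)<T(u_{i+1})\text{ for } i\in D(U).
\]
The weights of these fillings sum to $F_{D(U)}$. For RSCTs we use $T^-$ in place of $T^+$, and \eqref{eq:compare} then requires strictness for $i\notin D(U)$.
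\end{proof}

For example, the standard composition tableaux of shape $(1,3)$ are
\[
\begin{ytableau}1\\4&3&2\end{ytableau}\qquad\text{and}\qquad\begin{ytableau}2\\4&3&1\end{ytableau}\,.
\]
Their words $r(u_1)\cdots r(u_4)$ are $4123$ and $1423$. Hence $\qs_{(1,3)}=F_{\{1\}}+F_{\{2\}}$ and $\rs_{(1,3)}=F_{\{2,3\}}+F_{\{1,3\}}$.

\begin{lemma}\label{lem:tri}
The difference $\qs_\alpha-M_\alpha$ is an integer combination of functions $M_\beta$ with $\maj(\beta)>\maj(\alpha)$.
\end{lemma}

\begin{proof}
Let $\alpha$ have $l$ parts and $\beta$ have $m$ parts. The coefficient of $M_\beta$ in $\qs_\alpha$ counts the CSCTs $T$ of shape $\alpha$ with $x^T=x_1^{\beta_1}\cdots x_m^{\beta_m}$. By conditions (1) and (2), each entry $e$ in row $i$ of such a tableau satisfies
\[
m-e\ \geq\ T(l,1)-T(i,1)\ \geq\ l-i .
\]
Summing over the cells gives $\maj(\beta)\geq\maj(\alpha)$. If equality holds, every entry in row $i$ equals $m-l+i$. The smallest entry is $1$, so $m=l$, row $i$ is filled with the number $i$, and $\beta=\alpha$. Conversely, this filling is a CSCT: conditions (1) and (2) are clear, and every triple has $T(c)\leq i<j=T(b)$.
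\end{proof}

\begin{theorem}[Mason and Remmel {\cite[Section 4]{MR}}]\label{thm:basis}
The functions $\rs_\alpha$ with $\alpha\vDash n$ form a $\mathbb{Z}$-basis of $\QSym_n$. For every $k\geq n$, the polynomials $\rs_\alpha(x_1,\ldots,x_k)$ form a $\mathbb{Z}$-basis of $\QSym_n(x_1,\ldots,x_k)$.
\end{theorem}

\begin{proof}
List the compositions of $n$ by increasing major index. By Lemma~\ref{lem:tri}, the matrix expressing the $\qs_\alpha$ in the $M_\beta$ is an integer unitriangular matrix, so the $\qs_\alpha$ form a $\mathbb{Z}$-basis. The involution $\psi$ carries this basis to the $\rs_\alpha$, by Proposition~\ref{prop:fund}. Finally, specialization to $k\geq n$ variables is an isomorphism.
\end{proof}

\section{The involution $\omega$}\label{sec:omega}

\begin{theorem}[Mason and Remmel {\cite[Section 5]{MR}}]\label{thm:omega}
For every composition $\alpha$ and every $k\geq1$,
\[
(\omega\qs_\alpha)(x_1,\ldots,x_k)=\rs_\alpha(x_k,\ldots,x_1).
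\]
\end{theorem}

\begin{proof}
Take $f=\qs_\alpha$ in \eqref{eq:reverse}, and use $\psi(\qs_\alpha)=\rs_\alpha$ from Proposition~\ref{prop:fund}.
\end{proof}

We close with two remarks that connect these results to other statements in \cite{MR}. Neither is used above.

\begin{remark}
For a standard composition tableau $U$, the set $D(U)$ consists of those $i$ for which $i+1$ lies in a column weakly to the right of $i$. When $i$ and $i+1$ are in different columns, this is the definition of $r$. When both are in the first column, $i+1$ is below $i$, so $i\in D(U)$. When both are in another column, $i+1$ is above $i$, since otherwise $a=u_i$, $b=u_{i+1}$, and the left neighbor $c$ of $a$ would violate (3). So again $i\in D(U)$. Proposition~\ref{prop:fund} therefore gives the fundamental expansions of \cite{HLMvW} and \cite{MR} in their original form.
\end{remark}

\begin{remark}
It is shown in \cite{HLMvW} that $s_\lambda=\sum_\alpha\qs_\alpha$, where $\alpha$ runs over the rearrangements of the partition $\lambda$. Apply $\omega$, and use Theorem~\ref{thm:omega} together with the symmetry of $\omega s_\lambda=s_{\lambda'}$. The result is the decomposition $s_{\lambda'}=\sum_\alpha\rs_\alpha$ of \cite{MR}, over the same compositions.
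\end{remark}

\end{document}
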